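\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\be}{\begin{enumerate}[\upshape(i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\W}{\mathsf W}
\newcommand{\perf}{^{\mathrm{perf}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
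\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}

\title{Noncommutative localisation in algebraic $K$--theory without stable flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\to B$ be the Cohn localisation of a ring at a set $\sigma$ of maps between finitely generated projective modules. Neeman and Ranicki proved that $K(A,\sigma)\to K(A)\to K(B)$ is a fibre sequence if $\Tor^A_n(B,B)=0$ for all $n>0$. We find a necessary and sufficient condition in place of this one. The $K$--theory sequence of $A[t]$ is exact if and only if the Hochschild homology sequence of $A$ is exact, and it is then exact after every flat base change. Over $\Q$ the variable $t$ may be dropped. In characteristic $p$ it may not: for every prime we construct a localisation which is exact in $K$--theory but not in Hochschild homology. With no hypothesis at all, we give a convergent filtration on the failure of exactness, whose layers depend only on the bimodule $B\otimes^L_AB$.
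\end{abstract}

\maketitle

\section*{Introduction}

A localisation theorem computes the $K$--theory of a ring from two pieces: the $K$--theory of a localisation, and that of the objects which the localisation kills. Ore localisations are flat, and for them the theorem always holds. For the Cohn localisations which arise in knot theory and surgery, it comes with a hypothesis. In this article we work out how much of the hypothesis is needed.

We begin by fixing notation. Let $A$ be a ring, $\sigma$ a set of maps between finitely generated projective left $A$--modules, and $B=\sigma^{-1}A$ the Cohn localisation. Write $\cR^c\subset D\perf(A)$ for the thick subcategory generated by the cones on the maps in $\sigma$. The localisation is \emph{stably flat} if $\Tor^A_n(B,B)=0$ for all $n>0$. Neeman and Ranicki \cite[Theorem 0.5]{NR} proved that, in this case, the $K$--theory of $\cR^c$ is the connective cover of the fibre of $K(A)\to K(B)$.

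Let us recall what else is known. The sequence in low degrees goes back to Schofield \cite{Sch}. Neeman \cite{Ne} rewrote the third term using torsion modules. Ranicki and Sheiham \cite{RS} applied the theorem to boundary links, and Chen and Xi \cite{CX} deduced Mayer--Vietoris sequences from it, again assuming the vanishing of Tor groups. Stable flatness can fail, as Neeman, Ranicki and Schofield showed \cite{NRS}. One can always restore exactness by changing $B$ to the derived localisation of Dwyer \cite{Dw}, which is a dg ring. The theorem of Dundas, Goodwillie and McCarthy \cite{DGM} then translates the problem for $B$ into one about topological cyclic homology. That translation is our starting point. What we want is an answer in terms of homological algebra.

\begin{defin}\label{defect}
Let $\Phi$ be nonconnective $K$--theory, Hochschild homology $\HH$ (derived, over $\Z$), or topological Hochschild homology $\THH$. The \emph{defect} $\Delta^\Phi(A,\sigma)$ is the cofibre of the natural map
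\[
\Phi(\cR^c)\longrightarrow\fib\big(\Phi(A)\to\Phi(B)\big).
\]
The localisation is \emph{$\Phi$--exact} if the defect vanishes.
\end{defin}

The spectrum $\Delta^K$ has no homotopy below degree $2$. Hence the conclusion of Neeman and Ranicki holds precisely when the localisation is $K$--exact. We keep the letter $\sigma$ for the set obtained from $\sigma$ by extending scalars. Our main theorem is:

\begin{theorem}\label{main}
For any $A$ and $\sigma$ the following are equivalent.
\be
\item $(A,\sigma)$ is $\HH$--exact.
\item $(A\otimes_kC,\sigma)$ is $K$--exact, whenever $A$ is an algebra over a commutative ring $k$ and $C$ is a flat $k$--algebra.
\item $(A[t],\sigma)$ is $K$--exact.
\item $(A[t,t^{-1}],\sigma)$ is $K$--exact.
\ee
If $B$ is a $\Q$--algebra, they are also equivalent to
\begin{enumerate}
\item[\upshape(v)] $(A,\sigma)$ is $K$--exact.
\end{enumerate}
\end{theorem}

Stable flatness implies (i). The converse already fails for finite-dimensional algebras; see Example~\ref{triang}. Condition (v) always follows from (ii), and one would like it to be equivalent to the others for every ring. This is false.

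\begin{theorem}\label{counter}
For every prime $p$ there is an $\Fp$--algebra $A$, and a set $\sigma$ consisting of one monomorphism, such that $(A,\sigma)$ is $K$--exact but not $\HH$--exact. In particular the localisation sequence is exact for $A$ and is not exact for $A[t]$.
\end{theorem}

Stable flatness and $\HH$--exactness both pass from $A$ to $A[t]$. Theorem~\ref{main} says that, among all hypotheses with this property which guarantee $K$--exactness, $\HH$--exactness is the weakest. Theorem~\ref{counter} says that none of them is also necessary. For a single ring of characteristic $p$ we have no criterion more elementary than exactness in topological cyclic homology.

It remains to describe the defect when it is not zero. Consider the complex of $B$--bimodules
\[
M=\Sigma^{-1}\fib\big(B\otimes^L_AB\to B\big).
\]
By \cite[Lemma 8.6]{NR} its homology is $\Tor^A_{i+1}(B,B)$ in degree $i\geq1$, and zero in degrees $i\leq0$.

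\begin{theorem}\label{filt}
For any $A$ and $\sigma$, the spectrum $\Delta^K=\Delta^K(A,\sigma)$ has a complete decreasing filtration, with $\Fil^1=\Delta^K$ and
\[
\Fil^n/\Fil^{n+1}\simeq\Sigma\,\THH\big(B;M^{\otimes^L_Bn}\big)_{hC_n}.
\]
Suppose that $m\geq2$, and that $\Tor_i^A(B,B)=0$ for $0<i<m$. Then $\Fil^n$ has no homotopy below degree $n(m-1)+1$. In particular
\[
\pi_i\Delta^K=\THH_{i-1}(B;M)\quad(i\leq2m-2),\qquad
\pi_m\Delta^K=\HH_0\big(B;\Tor^A_m(B,B)\big).
\]
\end{theorem}

The theorem of Neeman and Ranicki is the case $M=0$. The next result shows that exactness in some degrees says nothing about the other degrees.

\begin{prop}\label{rational}
Every graded $\Q$--vector space concentrated in degrees $\geq2$ is $\pi_*\Delta^K(A,\sigma)$, for some $\Q$--algebra $A$ and some $\sigma$.
\end{prop}

Let us say a little about the proofs, and about what they borrow. Theorem~\ref{filt} comes from filtering the derived localisation by the powers of an ideal. Filtrations of this kind on topological cyclic homology were introduced by Brun \cite{Br}. A recent form is the orbit filtration of Angelini-Knoll and Bay{\i}nd{\i}r \cite{AKB}, and the $K$--theory of tensor algebras is due to Lindenstrauss and McCarthy \cite{LM2}. What we add here is the identification of the layers in terms of $A\to B$. The formula for $\pi_m\Delta^K$ also follows from Waldhausen's \cite{Wa} and \cite[Theorem 8.7]{NR}.

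The filtration shows that a certain functor commutes with colimits, and this is the key to Theorem~\ref{main}. It allows us to recover the Hochschild defect of $A$ from the $K$--theory defect of $A[t]$, by dividing out the Verschiebung maps. Similar divisions occur in \cite{AN,CHWW}. The use of Hochschild homology to obstruct a localisation sequence appears in Antieau, Barthel and Gepner \cite{ABG}.

Most of the work is in Theorem~\ref{counter}. We build a square-zero extension whose relative $K$--theory vanishes and whose relative Hochschild homology does not. The guiding picture is the group scheme $\alpha_p$, which has a nonzero tangent space but only one point over a field. We imitate the Koszul resolution of its Dieudonn\'e module, built from the relation $FV=VF$.

Sections~\ref{S1} and \ref{S2} state the results we quote. Theorem~\ref{filt} is proved in Section~\ref{S3} and Theorem~\ref{main} in Section~\ref{S4}. The last three sections construct the examples.

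\section{Notation, and a reminder of derived localisation}\label{S1}

We index complexes homologically and write $\pi_i$ for their homology. A spectrum or complex is \emph{$n$--connective} if $\pi_i$ vanishes for $i<n$. Tensor products of dg modules are derived unless we are working with an explicit model. If $I\subset R$ is an ideal, then $\Phi(R,I)$ is the fibre of $\Phi(R)\to\Phi(R/I)$.

\begin{reminder}\label{derived}
Let $\cR\subset D(A)$ be the localising subcategory generated by $\cR^c$. Let $L$ be the opposite of the derived endomorphism ring of $A$ in $D(A)/\cR$. The following may be found in \cite{Dw}, or read off from \cite[Sections 4, 6 and 7]{NR}.
\be
\item $D\perf(L)$ is the idempotent completion of $D\perf(A)/\cR^c$.
\item $L$ is connective, and $\pi_0L=B$.
\item The map of $A$--modules $A\to L$ is characterised by two properties: its fibre lies in $\cR$, and there are no nonzero maps from objects of $\cR$ to $L$.
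\ee
Tensoring with $B$ kills $\cR$. Hence $B\otimes_AL\simeq B$ and $B\otimes_A^LB\simeq B\otimes_LB$. It also follows from (iii) that, for $k$ and $C$ as in Theorem~\ref{main}(ii), the derived localisation of $A\otimes_kC$ is $L\otimes_kC$.
\end{reminder}

\begin{reminder}\label{nak}
Let $k$ be a commutative ring. For $k$--algebras, with or without coefficients in a $k$--linear bimodule, we have $\HH(-/k)=\THH(-)\wedge_{\THH(k)}k$. The ring $\THH(k)$ is connective with $\pi_0=k$. Hence a bounded below $\THH(k)$--module has the same connectivity as its base change to $k$, and one vanishes if and only if the other does.
\end{reminder}

\begin{lemma}\label{fibre}
We have $\Delta^\Phi\simeq\fib(\Phi(L)\to\Phi(B))$. The spectra $\Delta^{\THH}$ and $\Delta^{\HH}$ have the same connectivity.
\end{lemma}

\begin{proof}
Each of our three functors is a localising invariant. By Reminder~\ref{derived}(i), $\Phi(\cR^c)$ is therefore the fibre of $\Phi(A)\to\Phi(L)$. Apply the octahedral axiom to $\Phi(A)\to\Phi(L)\to\Phi(B)$. The second statement is Reminder~\ref{nak} with $k=\Z$.
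\end{proof}

\section{Preliminaries, based on trace methods}\label{S2}

\begin{reminder}\label{TC}
For a bounded below cyclotomic spectrum $X$ we use the integral formula of Nikolaus and Scholze \cite{NS}:
\[
\TC(X)=\fib\Big(\varphi-\mathrm{can}\colon X^{hS^1}\to\prod_p(X^{tC_p})^{hS^1}\Big).
\]
The target is the profinite completion of $X^{tS^1}$ \cite[Lemma II.4.2]{NS}. For a map of connective ring spectra which is surjective on $\pi_0$ with nilpotent kernel, relative $K$--theory agrees with relative $\TC$; see \cite{DGM} or \cite{Ra}. Hence
\[
\Delta^K\simeq\TC(\Delta^{\THH}).
\]
\end{reminder}

\begin{reminder}\label{filtered}
If $R$ is a filtered ring spectrum, then $\THH(R)$ is filtered, its associated graded is $\THH$ of the associated graded ring, and the Frobenius refines to compatible maps $\Fil^n\to(\Fil^{pn})^{tC_p}$ \cite[Appendix A]{AMMN}.

For a bimodule $N$ over $D$, let $U^n(D;N)$ be the cyclic bar construction with $n$ copies of $N$. This is $\THH(D;N^{\otimes_Dn})$, with $C_n$ acting by rotation. We use the standard description of $\THH$ of the tensor algebra $T_D(N)$: its summand of weight $n\geq1$ is $S^1_+\wedge_{C_n}U^n(D;N)$. The trivial square-zero extension $D\ltimes N$ agrees with $T_D(N)$ in weights $\leq1$, so the summand of weight one in $\THH(D\ltimes N)$ is $S^1_+\wedge\THH(D;N)$.
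\end{reminder}

\begin{reminder}\label{LM}
Let $D$ be a ring and $N$ a simplicial bimodule. Lindenstrauss and McCarthy \cite{LM} define fixed point spectra $U^n(D;N)^{C_n}$ with restriction maps, and let $W_n(D;N)$ be the homotopy limit of the $U^j(D;N)^{C_j}$ over the integers $j\leq n$, ordered by divisibility. We need the following from \cite[Sections 5, 8 and 9]{LM}.
\be
\item The fibre of $W_n\to W_{n-1}$ is $U^n_{hC_n}$. For $p$ prime there is a fibre sequence $U^p_{hC_p}\to(U^p)^{C_p}\to U^1$.
\item The functor $Y\mapsto W_n(D;\widetilde N[Y])$ on pointed simplicial sets is $n$--excisive. Here $\widetilde N[Y]$ denotes reduced chains with coefficients in $N$.
\item There is a natural equivalence $K(D\ltimes N,N)\simeq\lim_nW_n(D;\Sigma N)$.
\ee
We also need one computation. The spectrum $U^p(\Fp;\Fp)^{C_p}$ is $\THH(\Fp)^{C_p}$. By B\"okstedt and Hesselholt--Madsen \cite[Section 5]{HM}, the homotopy of $\THH(\Fp)$ is $\Z/p$, and that of $\THH(\Fp)^{C_p}$ is $\Z/p^2$, in each even degree $\geq0$. All their other homotopy groups vanish.
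\end{reminder}

\section{The filtration of the defect}\label{S3}

The first lemma is a dg version of a computation of Cuntz and Quillen \cite{CQ}.

\begin{lemma}\label{adic}
The dg ring $L$ has a multiplicative filtration whose $n$th term is $n$--connective, and whose associated graded ring is $T_B(M)$.
\end{lemma}

\begin{proof}
Work with non-negatively graded dg rings, and call one \emph{free} if its underlying graded ring is a free associative ring. Choose surjective quasi-isomorphisms $\widetilde B\to B$ and $\widetilde L\to L\times_B\widetilde B$ from free dg rings. Then $\widetilde L\to\widetilde B$ is a surjective model for $L\to B$, and its kernel $J$ is $1$--connective. We filter by the powers of $J$.

Let $\Omega^1$ be the kernel of the multiplication $\widetilde L\otimes\widetilde L\to\widetilde L$. As a graded bimodule it is free. Since $\widetilde B$ is a free abelian group, it follows that $\widetilde B$ has projective dimension $\leq1$ as a graded left or right $\widetilde L$--module. Thus $J$ is graded projective on both sides, and so is $J/J^2$ over $\widetilde B$. Being non-negatively graded, these modules compute derived tensor products. Therefore $J^n$ is the $n$th tensor power of $J$ over $\widetilde L$, which is $n$--connective, and $J^n/J^{n+1}$ is the $n$th tensor power of $J/J^2$ over $\widetilde B$.

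Finally, the bimodule $B\otimes_LB$ is the cone on
\[
\widetilde B\otimes_{\widetilde L}\Omega^1\otimes_{\widetilde L}\widetilde B\longrightarrow\widetilde B\otimes\widetilde B.
\]
The cokernel of this map is $\widetilde B$. Its kernel is $\Tor_1^{\widetilde L}(\widetilde B,\widetilde B)=J/J^2$, computed for the underlying graded rings. Hence the fibre of $B\otimes_LB\to B$ is $\Sigma J/J^2$. By Reminder~\ref{derived} this means $J/J^2\simeq M$.
\end{proof}

Put $X=\Delta^{\THH}(A,\sigma)$. For a connective cyclotomic spectrum $Y$, define
\[
\Theta(Y)=\TC(X\wedge Y).
\]

\begin{prop}\label{theta}
The spectrum $\Theta(Y)$ has a natural complete filtration, indexed by $n\geq1$, whose $n$th layer is $\Sigma\,(U^n(B;M)\wedge Y)_{hC_n}$. The functor $\Theta$ preserves all colimits of connective cyclotomic spectra.
\end{prop}

\begin{proof}
Lemma~\ref{adic} and Reminder~\ref{filtered} filter $\THH(L)$, with $\Fil^1=X$. The term $\Fil^n$ is a colimit of smash products $J^{a_0}\wedge\cdots\wedge J^{a_q}$ with $\sum a_i\geq n$, so it is $n$--connective. Put $X_n=\Fil^n\wedge Y$. These form a tower of cyclotomic spectra.

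By connectivity, $\lim X_n$ and $\lim(X_n)_{hC_p}$ vanish. Homotopy fixed points commute with limits, so $\lim X_n^{tC_p}=0$, and hence $\lim\TC(X_n)=0$. The spectra $\TC(X_n)$ thus give a complete filtration of $\Theta(Y)$.

We have $X_n/X_{n+1}=S^1_+\wedge_{C_n}E$, where $E=U^n(B;M)\wedge Y$. Since $pn\geq n+1$, the Frobenius maps on this quotient are null. Its $S^1$--Tate construction is $\Sigma E^{tC_n}$. This is profinitely complete, because it is the limit of the Tate constructions on the Postnikov sections of $E$ \cite[Lemma I.2.6]{NS}, each of which has homotopy killed by a power of $n$. Therefore
\[
\TC(X_n/X_{n+1})=\fib\big(\Sigma E^{hC_n}\to\Sigma E^{tC_n}\big)=\Sigma E_{hC_n}.
\]
Each layer preserves colimits in $Y$. The $n$th layer is $(n+1)$--connective, so by completeness $\TC(X_n)$ is $(n+1)$--connective too. Hence the comparison map for a colimit is $n$--connected for every $n$.
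\end{proof}

\begin{proof}[Proof of Theorem~\ref{filt}]
Take $Y$ to be the sphere, and use Reminder~\ref{TC}. If $M$ is $(m-1)$--connective, then the $n$th layer is $(n(m-1)+1)$--connective, and by completeness so is $\Fil^n$. In particular $\Fil^2$ is $(2m-1)$--connective, which gives the last assertions.
\end{proof}

\begin{example}
Let $G$ be a finitely generated perfect group and $A=\Z[G]$. Let $x$ be a column of generators for the augmentation ideal $I$, as a left ideal. Since $I=I^2$, we have $x=ax$ for some matrix $a$ over $I$. Inverting $1-a$ kills $I$, so $B=\Z$ and $\Tor_i^A(B,B)=H_i(G)$. By Theorem~\ref{filt}, this localisation is $K$--exact if and only if $G$ is acyclic. Otherwise the first nonzero group of the defect is the first nonzero reduced homology group of $G$.
\end{example}

\section{The Hochschild criterion}\label{S4}

\begin{prop}\label{detect}
If $\Delta^K(A[t],\sigma)$ or $\Delta^K(A[t,t^{-1}],\sigma)$ is $(r+1)$--connective, then $\Delta^{\HH}(A,\sigma)$ is $r$--connective.
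\end{prop}

\begin{proof}
The two spectra in the hypothesis are $\Theta(\THH(\mathbb S[t]))$ and $\Theta(\THH(\mathbb S[t,t^{-1}]))$. For $n\geq1$, let $\mathcal L_n$ be the space of loops $\gamma\colon S^1\to S^1$ whose degree is a positive multiple of $n$. The circle acts by rotating loops, and the maps $\gamma(z)\mapsto\gamma(z^p)$ make $Y_n=\Sigma^\infty_+\mathcal L_n$ a cyclotomic spectrum. The summand of positive weight in either $\THH(\mathbb S[t])$ or $\THH(\mathbb S[t,t^{-1}])$ is $Y_1$; see \cite[Section IV.3]{NS}. So $\Theta(Y_1)$ is $(r+1)$--connective.

Let $C_n$ act on $\mathcal L_1$ by multiplying the \emph{values} of a loop by roots of unity. This action is free, and it commutes with rotation and with the maps $\gamma(z)\mapsto\gamma(z^p)$. The map $\gamma\mapsto\gamma^n$ identifies the quotient with $\mathcal L_n$. Hence $Y_n\simeq(Y_1)_{hC_n}$ as cyclotomic spectra. By Proposition~\ref{theta}, every $\Theta(Y_n)$ is $(r+1)$--connective.

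Now form the colimit of the $Y_n$, for $n\geq2$, along the inclusions $Y_{nn'}\subset Y_n$. A component of degree $w\geq2$ occurs in $Y_n$ exactly when $n$ divides $w$, and the poset of such $n\geq 2$ is contractible. So the colimit is the part of $Y_1$ of degree $\geq2$. The quotient of $Y_1$ by it is the free $S^1$--spectrum $\Sigma^\infty_+S^1$. Applying Proposition~\ref{theta} again, $\Theta(\Sigma^\infty_+S^1)$ is $(r+1)$--connective.

The $C_p$--Tate constructions vanish on $X\wedge S^1_+$. Thus
\[
\Theta(\Sigma^\infty_+S^1)=(X\wedge S^1_+)^{hS^1}=\Sigma X.
\]
Hence $X$ is $r$--connective, and by Lemma~\ref{fibre} so is $\Delta^{\HH}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). Then $X=0$ by Lemma~\ref{fibre}. By Reminder~\ref{derived},
\[
\Delta^{\THH}(A\otimes_kC,\sigma)=X\wedge_{\THH(k)}\THH(C)=0,
\]
and (ii) follows from Reminder~\ref{TC}. Conditions (iii), (iv) and (v) are special cases of (ii). Proposition~\ref{detect} shows that each of (iii) and (iv) implies (i).

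Suppose $B$ is a $\Q$--algebra. The groups $\pi_iL$ are $B$--modules, so $L$ is rational, and by Theorem~\ref{filt} so is $\Delta^K$. Goodwillie's theorem \cite{Go} gives $\Delta^K\simeq\Sigma(\Delta^{\HH})_{hS^1}$. A bounded below $S^1$--spectrum has the same lowest homotopy group as its homotopy orbits. Hence (v) implies (i).
\end{proof}

\section{A machine for producing localisations}\label{S5}

The first step turns a square-zero extension into a Cohn localisation. The ring we use is the simplest case of Auslander's construction, in the form given by Kuznetsov and Lunts \cite{KL}.

\begin{prop}\label{aus}
Let $R$ be a ring, $I$ an ideal with $I^2=0$, and $\overline R=R/I$. Put
\[
A=\begin{pmatrix}R&I\\ \overline R&\overline R\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \sigma=\{0\to Ae\}.
\]
Then $\Delta^\Phi(A,\sigma)\simeq\Sigma\,\Phi(R,I)$ for each $\Phi$ in Definition~\ref{defect}.
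\end{prop}

\begin{proof}
The ring $A$ is the quotient of $\left(\begin{smallmatrix}R&I\\R&R\end{smallmatrix}\right)$ by the ideal $\left(\begin{smallmatrix}0&0\\I&I\end{smallmatrix}\right)$. We have $B=A/AeA=\overline R$ and $\cR^c=D\perf(eAe)=D\perf(R)$.

Put $f=1-e$. The idempotent ideal $AfA$ is isomorphic to $Af\oplus Af$ as a left module, so $A\to A/AfA=\overline R$ is stably flat. By \cite[Theorem 0.7]{NR} there is a fibre sequence
\[
\Phi(fAf)\longrightarrow\Phi(A)\longrightarrow\Phi(A/AfA).
\]
The composite $fAf\to A\to B$ is an isomorphism. Hence the fibre of $\Phi(A)\to\Phi(B)$ maps by an equivalence to $\Phi(A/AfA)$. Under this equivalence, the map in Definition~\ref{defect} is the one induced by $eAe\to A/AfA$. That is the projection $R\to\overline R$.
\end{proof}

\begin{example}\label{triang}
In Proposition~\ref{aus} we have
\[
\Tor_2^A(B,B)=\ker(Ae\otimes_ReA\to A)=\overline R\otimes_RI=I.
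\]
Let $R$ be the upper triangular $2\times2$ matrices over a field, and $I$ its radical. Then $\Phi(R,I)=0$. So all the conditions of Theorem~\ref{main} hold, and the localisation is not stably flat.
\end{example}

\begin{notation}\label{pairs}
From now on $k$ is $\Q$ or $\Fp$. We allow $k$--algebras which only have local units, meaning that every finite subset lies in $eRe$ for some idempotent $e$. Homomorphisms need not preserve units. We extend $\Phi$ to such algebras in the usual way, by adjoining a unit over $k$. This does not change its value on unital algebras, and an ideal with local units gives a fibre sequence \cite{Ta}. A \emph{pair} $(R,I)$ is such an algebra with an ideal of square zero.
\end{notation}

\begin{lemma}\label{cone}
Given a strictly commutative finite cube of pairs, there is a pair $(R,I)$, with $R$ unital, such that $K(R,I)$ and $\THH(R,I)$ are the total cofibres of the corresponding cubes of relative spectra.
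\end{lemma}

\begin{proof}
Let $\mathsf C$ be the algebra of row- and column-finite $\mathbb N\times\mathbb N$ matrices over $k$. Let $\mathsf S$ be its quotient by the ideal $M_\infty$ of finite matrices. The Eilenberg swindle gives $\Phi(\mathsf C\otimes R)=0$ for all $R$ \cite{Wag}. For $f\colon R_0\to R_1$ put
\[
\Gamma_f=(\mathsf C\otimes R_1)\times_{\mathsf S\otimes R_1}(\mathsf S\otimes R_0).
\]
Its elements are the matrices over $R_1$ which agree, outside a finite block, with the image of a matrix over $R_0$, together with the class of the latter. It therefore has local units. Using the top left corner we get a commutative square
\[
\begin{array}{ccc}R_0&\longrightarrow&\mathsf C\otimes R_0\\ \downarrow&&\downarrow\\ R_1&\longrightarrow&\Gamma_f.\end{array}
\]
The algebras on the right contain $M_\infty\otimes R_0$ and $M_\infty\otimes R_1$ as ideals, with the same quotient $\mathsf S\otimes R_0$. Hence $\Phi$ takes the square to a pushout, and $\Phi(\Gamma_f)$ is naturally the cofibre of $\Phi(f)$.

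If $f$ is a map of pairs, the same construction applied to $I_0\to I_1$ gives a square-zero ideal in $\Gamma_f$. The quotient is $\Gamma_{\overline f}$, where $\overline f\colon R_0/I_0\to R_1/I_1$. Since everything is functorial in $f$, we can lower the dimension of the cube one step at a time. At the end we adjoin a unit, which does not affect the relative spectra.
\end{proof}

For an algebra $D$ with an automorphism $\alpha$, let $D_\alpha$ be the bimodule $D$ with right action twisted by $\alpha$. For $w\geq1$ put
\[
H_w(D)=\HH(D/k;D_{\alpha^w}).
\]
By Reminder~\ref{nak}, this controls the vanishing of $U^w(D;D_\alpha)$.

\begin{lemma}\label{uhf}
There is a unital $k$--algebra $\Pi$, with an automorphism $\beta$, such that $H_w(k)\to H_w(\Pi)$ is an equivalence for the following values of $w$, and $H_w(\Pi)=0$ for all others:
\be
\item $w=1$, if $k=\Q$;
\item $w=1,p,p^2,\ldots$, if $k=\Fp$.
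\ee
\end{lemma}

\begin{proof}
Given invertible matrices $\phi_1,\phi_2,\ldots$, let $\Pi$ be the infinite tensor product of the corresponding matrix algebras, and let $\beta$ be conjugation by $\phi_i$ on the $i$th factor. On a matrix algebra, the map $x\mapsto\tr(x\phi^w)$ identifies $H_w$ with $k$. So $H_w(\Pi)$ is the colimit of the sequence $k\to k\to\cdots$ whose maps are the scalars $\tr(\phi_i^w)$.

For (i), let $\phi_i$ be the companion matrix of $\sum_{j=0}^i(-1)^jx^{i-j}/j!$. By Newton's identities, $\tr(\phi_i)=1$ and $\tr(\phi_i^w)=0$ for $2\leq w\leq i$.

For (ii), take a prime $\ell\neq p$ and choose $b>0$ with $b\ell\equiv-1\pmod p$. Let $\phi$ be a permutation matrix with one fixed point and $b$ cycles of length $\ell$. Then $\tr(\phi^w)$ is $0$ if $\ell$ divides $w$, and $1$ otherwise. Let the sequence $\phi_i$ run through these matrices, with each $\ell$ occurring infinitely often.
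\end{proof}

\begin{proof}[Proof of Proposition~\ref{rational}]
Let $V$ be a $\Q$--vector space and $N=\Pi_\beta\otimes V$. By Lemma~\ref{uhf}(i), only the first layer in Reminder~\ref{LM} is nonzero. So $K(\Pi\ltimes N,N)$ has $V$ in degree $1$ as its only homotopy group. Lemma~\ref{cone}, applied to the map to the zero pair, suspends this spectrum. Take a direct sum of such suspensions, adjoin a unit, and apply Proposition~\ref{aus}.
\end{proof}

\section{The category in which we compute}\label{S6}

For the rest of the article $k=\Fp$. The complex we want to feed into Lemma~\ref{cone} will only be a complex up to homotopy. In this section we show that this is good enough. Results in the same spirit, with stable $\infty$--categories in place of rings, are due to Ramzi, Sosnilo and Winges \cite{RSW}.

\begin{notation}
Let $\cG$ be the category of finite-dimensional unital $k$--algebras $D$ with an automorphism $\alpha$. Morphisms commute with the automorphisms but need not preserve units, so the zero algebra is a zero object. Let $\cF$ be the free stable $\infty$--category on $\cG$, that is, the stable subcategory of presheaves of spectra generated by the representables. A functor $\Psi$ from $\cG$ to a stable $\infty$--category extends uniquely to an exact functor on $\cF$, which we still call $\Psi$.

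To make $U^n(D;N)$ and $W_n(D;N)$ functorial for non-unital maps, we adjoin a unit to $D$ and leave $N$ alone. This does not change their values.
\end{notation}

\begin{lemma}\label{cube}
For every $Z\in\cF$ there are an integer $m$ and a strictly commutative finite cube $Q$ in $\cG$ with the following property. If $\Psi$ is a functor from $\cG$ to spectra with $\Psi(0)=0$, then $\Sigma^m\Psi(Z)$ is the total cofibre of $\Psi Q$.
\end{lemma}

\begin{proof}
Call a presheaf of spaces on $\cG$ \emph{finite} if it is the colimit of a diagram of representables, indexed by a map from a finite simplicial set to the nerve $N\cG$.

Finite presheaves are closed under pushouts. To see this, model presheaves by simplicial sets over $N\cG$ with the contravariant model structure \cite[Section 2.2]{Lu}. A finite $K$ has a fibrant replacement, obtained by attaching horns, which is a filtered union of finite simplicial sets equivalent to $K$. So any map into $K$ from a finite $K_0$ is represented by an actual map over $N\cG$, after $K$ is enlarged by finitely many horns. A pushout is then represented by a double mapping cylinder.

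The terminal presheaf is represented by $0$. Finite presheaves are compact, so a map between the suspension spectra of two pointed ones exists unstably after enough suspensions. It follows that the objects $\Sigma^{-j}\Sigma^\infty Y$, with $Y$ finite and pointed, form a stable subcategory of $\cF$. It contains the representables, so it is all of $\cF$. Thus, for some $j$ and some finite diagram $D\colon K\to N\cG$, we have $\Sigma^j\Psi(Z)\simeq\operatorname{colim}_K\Psi D$ for every $\Psi$ as in the statement. By \cite[Variant 4.2.3.16]{Lu} we may take $K$ to be a finite poset $P$.

For a subset $u\subset P$, put $Q(u)=D(\min u)$ if $u$ is a nonempty chain, and $Q(u)=0$ otherwise. With the evident maps $Q(u)\to Q(u')$ for $u'\subset u$, this is a strict cube whose last vertex $Q(\emptyset)$ is zero. The total cofibre of $\Psi Q$ is therefore the suspension of its colimit over the nonempty subsets. On these, $\Psi Q$ is the left Kan extension of its restriction to chains. The functor $\min$ from chains to $P$ is cofinal, because the chains in $P_{\geq x}$ form a contractible poset. So the total cofibre is $\Sigma\operatorname{colim}_P\Psi D$, and we take $m=j+1$.
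\end{proof}

\begin{defin}
Let $\cM$ be the Verdier quotient of $\cF$ by the objects on which all the functors $H_w$, $w\geq1$, vanish.
\end{defin}

The usual invariance properties of Hochschild homology show that the following maps are invertible in $\cM$:
\begin{itemize}
\item the map $D\oplus D'\to D\times D'$;
\item the inclusion $eDe\to D$, for a full idempotent $e$ fixed by $\alpha$;
\item the projection of a triangular algebra $\left(\begin{smallmatrix}T_1&*\\0&T_2\end{smallmatrix}\right)$ to $T_1\times T_2$, if $\alpha$ preserves the kernel and both factors of the quotient.
\end{itemize}
For the last one, change $\alpha^w$ by an inner automorphism so that it fixes the two diagonal idempotents. The Hochschild complex relative to $k\times k$ then involves only diagonal entries.

A $D$--$D'$--bimodule $N$ is \emph{equivariant} if it comes with a linear bijection $\nu$ such that $\nu(axb)=\alpha(a)\nu(x)\alpha'(b)$. The next lemma is the familiar additivity argument.

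\begin{lemma}\label{bimod}
An equivariant $D$--$D'$--bimodule $N$, finitely generated and projective over $D'$, defines a morphism $[N]\colon D\to D'$ in $\cM$. For such bimodules we have:
\be
\item A unital morphism $D\to D'$ in $\cG$ is the class of the bimodule $D'$.
\item $[N']\circ[N]=[N\otimes_{D'}N']$.
\item If $0\to N_1\to N\to N_2\to0$ is an equivariant exact sequence, then $[N]=[N_1]+[N_2]$.
\ee
\end{lemma}

\begin{proof}
Let $E$ be an equivariant finitely generated projective right $D'$--module, with $D'$ as an equivariant summand. The corner inclusion $c\colon D'\to\End(E)$ is invertible in $\cM$. It does not depend on the summand. Indeed, consider the three corners $c_0,c_1,c_2$ of $\End(E\oplus D'\oplus D')$. The automorphism exchanging the first two copies of $D'$ fixes $c_2$, so it is the identity in $\cM$. Hence $c_0=c_1$, and $c_1$ involves no choice.

Take such an $E$ which also has $N$ as an equivariant summand. Define $[N]$ to be $D\to\End(E)$ followed by $c^{-1}$. Enlarging $E$ does not change this. For (i) take $E=D'$. For (ii) use the homomorphism $\End(E)\to\End(E\otimes_{D'}N'\oplus D'')$, where $D''$ is the target of $[N']$.

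For (iii), let $E=N\oplus D'\oplus D'$ and $E_1=N_1\oplus D'\oplus0$. Let $T\subset\End(E)$ be the subalgebra preserving $E_1$. It is triangular, so $T\to\End(E_1)\times\End(E/E_1)$ is invertible in $\cM$. The two extra summands therefore give an isomorphism $D'\oplus D'\to T$. Under it, the map $D\to T$ becomes $([N_1],[N_2])$, and the inclusion $T\to\End(E)\cong D'$ becomes $(1,1)$.
\end{proof}

\begin{notation}\label{torus}
The automorphisms $\alpha$ define an action of $\Z$ on the identity functor of $\cG$, and hence of $\cF$. Put $Z^\circ=Z_{h\Z}$, the cofibre of $1-\alpha$. This is an exact functor. It commutes with every $H_w$, so it descends to $\cM$. Note that $\alpha^\circ$ is the identity of $D^\circ$. For an exact functor $\Psi$ from $\cM$ to spectra there are natural exact sequences
\[
0\to(\pi_i\Psi Z)_\Z\to\pi_i\Psi(Z^\circ)\to(\pi_{i-1}\Psi Z)^\Z\to0.
\]
\end{notation}

\section{The case of characteristic $p$}\label{S7}

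For $j=0,1,2$, let $P_j\in\cG$ be the algebra of $k$--valued functions on $\Z/p^j$, with $\alpha$ acting by translation. Then $P_{j+1}$ is free of rank $p$ over $P_j$. Viewing it as a bimodule in the two possible ways, we get morphisms in $\cM$
\[
F\colon P_j\to P_{j+1},\qquad V\colon P_{j+1}\to P_j.
\]

\begin{lemma}\label{FV}
We have $VF=p$ on $P_0$ and on $P_1$. On $P_1^\circ$ we also have $FV=p$.
\end{lemma}

\begin{proof}
The endomorphism $VF$ of $P_j$ is the class of the $P_j$--bimodule $P_{j+1}$. In characteristic $p$ the operator $\alpha^{p^j}-1$ on $P_{j+1}$ is nilpotent. The kernels of its powers form an equivariant filtration with $p$ quotients, all isomorphic to $P_j$. Lemma~\ref{bimod} gives $VF=p$.

The endomorphism $FV$ of $P_1$ is the class of $P_1\otimes_kP_1$. Decomposing $\Z/p\times\Z/p$ into $\Z$--orbits gives $FV=1+\alpha+\cdots+\alpha^{p-1}$. This becomes $p$ on $P_1^\circ$.
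\end{proof}

By Lemma~\ref{FV}, the composite
\begin{equation}\label{koszul}
P_1^\circ\xrightarrow{\ (V,\,F)\ }P_0^\circ\oplus P_2^\circ\xrightarrow{\ (F,\,-V)\ }P_1^\circ\tag{$*$}
\end{equation}
vanishes in $\cM$. Choose an extension of the second map over the cone on the first, and let $Z\in\cF$ represent the cone on this extension. Whatever the choice, the following holds: \emph{if an exact functor $\Psi$ on $\cM$ takes \eqref{koszul} to a short exact sequence on every homotopy group, then $\Psi(Z)=0$.}

Put $\W(D)=U^p(D;D_\alpha)^{C_p}$. By Reminders~\ref{nak} and \ref{LM}(i), the functor $\W$ descends to $\cM$.

\begin{prop}\label{Z}
The object $Z$ satisfies
\be
\item $H_1(Z)\neq0$;
\item $H_{p^r}(Z)=0$ for all $r\geq2$;
\item $\W(Z)=0$.
\ee
\end{prop}

\begin{proof}
If $\alpha^w$ has no fixed point on $\Z/p^j$, then $H_w(P_j)=0$. So $H_1(Z)$ is the suspension of $H_1(P_0^\circ)=k\oplus\Sigma k$, which proves (i).

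Let $w=p^r$ with $r\geq2$. Then $\alpha^w$ is the identity on all the algebras and bimodules involved, and $H_w$ is ordinary Hochschild homology. Thus $H_w(P_j)$ is $P_j$ in degree zero, $F$ is the inclusion, and $V$ is summation over fibres. By Notation~\ref{torus}, $H_w(P_j^\circ)$ has the coinvariants of $P_j$ in degree $0$ and the invariants in degree $1$. Both are one-dimensional. On coinvariants $V$ is bijective and $F=0$. On invariants $F$ is bijective and $V=0$. In both degrees \eqref{koszul} becomes short exact, which proves (ii).

For (iii) we compute the three values of $\W$. The homotopy of $\W(P_0)=\THH(k)^{C_p}$ is $\Z/p^2$ in each even degree $\geq0$. For $P_1$ we have $U^1=0$, while $U^p$ is a wedge of $p$ copies of $\THH(k)$, permuted cyclically by $C_p$. Hence $\W(P_1)\simeq\THH(k)$, with homotopy $\Z/p$ in each even degree $\geq0$. For $P_2$ both $U^1$ and $U^p$ vanish, so $\W(P_2)=0$.

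The automorphism $\alpha$ acts trivially on all these groups: it is the identity on $P_0$ and has order $p$ on $P_1$. By Notation~\ref{torus}, applying $\pi_i\W$ to \eqref{koszul} gives zero for $i<0$, and for each $i\geq0$ gives a complex
\[
\Z/p\xrightarrow{\ V\ }\Z/p^2\xrightarrow{\ F\ }\Z/p.
\]
By Lemma~\ref{FV}, the composite $VF$ is multiplication by $p$ on $\Z/p^2$, which is not zero. So $V$ is injective and $F$ is surjective. Counting orders, the complex is short exact.
\end{proof}

It remains to turn $Z$ into a square-zero extension. There are two difficulties. The $K$--theory in Reminder~\ref{LM}(iii) involves weights which are not powers of $p$, and it involves $\Sigma N$ where we have computed with $N$. We remove the extra weights by tensoring with $\Pi$. We undo the suspension with the cube Goodwillie uses to construct excisive approximations.

Let $(\Pi,\beta)$ be as in Lemma~\ref{uhf}(ii). For $(D,\alpha)\in\cG$ put
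\[
D'=D\otimes\Pi,\qquad N=D'_{\alpha\otimes\beta}.
\]

\begin{lemma}\label{Wp}
There is a natural equivalence $W_p(D';N)\simeq\W(D)$.
\end{lemma}

\begin{proof}
We have $H_w(D')=H_w(D)\otimes H_w(\Pi)$. By Lemma~\ref{uhf} and Reminder~\ref{nak}, $U^w(D';N)$ vanishes for $1<w<p$, and agrees with $U^w(D;D_\alpha)$ for $w=1$ and $w=p$. Now Reminder~\ref{LM}(i) shows that both maps in
\[
W_p(D';N)\longrightarrow U^p(D';N)^{C_p}\longleftarrow U^p(D;D_\alpha)^{C_p}
\]
are equivalences.
\end{proof}

For a subset $u\subset\{0,\ldots,p\}$, let $k_u$ be the kernel of the sum map $k^{\oplus u}\to k$. The pairs
\[
\big(D'\ltimes(N\otimes k_u),\ N\otimes k_u\big)
\]
form a strict cube of dimension $p+1$, functorial in $D$. Let $\kappa(D)$ be the total cofibre of their relative $K$--theories, and $\tau(D)$ the total cofibre of their relative $\THH$.

\begin{lemma}\label{last}
We have $\kappa(Z)=0$ and $\tau(Z)\neq0$.
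\end{lemma}

\begin{proof}
The joins $S^0*u$ form a strongly cocartesian cube of pointed simplicial sets. The bimodule $\widetilde N[S^0*u]$ is $N$ for $u=\emptyset$, and is naturally equivalent to $\Sigma N\otimes k_u$ for $u\neq\emptyset$. A reduced $p$--excisive functor $G$ takes this cube to one whose total cofibre is zero. Replacing the initial vertex by $0=\Sigma N\otimes k_\emptyset$, we conclude that
\begin{equation}\label{shift}
\text{the total cofibre of }u\mapsto G(\Sigma N\otimes k_u)\text{ is }\Sigma^pG(N).\tag{$**$}
\end{equation}

By Reminder~\ref{LM}(iii), $\kappa(D)$ is the limit over $n$ of the total cofibres of the cubes $W_n(D';\Sigma N\otimes k_u)$. This remains true on $\cF$, because limits of spectra commute with finite colimits. The layers of the tower are the homotopy orbits of $U^n(D';\Sigma N\otimes k_u)$. Ignoring the group action, this spectrum is a finite wedge of suspensions of $U^n(D';N)$, naturally in $D$.

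For $n>p$ we have $H_n(Z)\otimes H_n(\Pi)=0$. If $n$ is a power of $p$ this is Proposition~\ref{Z}(ii), and otherwise it is Lemma~\ref{uhf}. By Reminder~\ref{nak}, all the layers with $n>p$ therefore vanish on $Z$. Apply \eqref{shift} to $G=W_p(D';-)$. With Lemma~\ref{Wp} and Proposition~\ref{Z}(iii) it gives
\[
\kappa(Z)\simeq\Sigma^p\W(Z)=0.
\]

For $\tau$ we look at weight one. Reminder~\ref{filtered}, together with \eqref{shift} for the linear functor $\THH(D';-)$, shows that $\tau(D)$ has $\Sigma^{p-1}S^1_+\wedge\THH(D';N)$ as a natural summand. This summand is nonzero on $Z$, because $H_1(Z)\otimes H_1(\Pi)\neq0$ by Proposition~\ref{Z}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $Q$ and $m$ be given by Lemma~\ref{cube} for the object $Z$. Replace each vertex $D$ of $Q$ by the cube of pairs which defines $\kappa(D)$ and $\tau(D)$. The result is a strict finite cube of pairs. Lemma~\ref{cone} produces a unital $\Fp$--algebra $R$ and an ideal $I$, with $I^2=0$, such that
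\[
K(R,I)\simeq\Sigma^m\kappa(Z)=0,\qquad\THH(R,I)\simeq\Sigma^m\tau(Z)\neq0.
\]
Let $(A,\sigma)$ be obtained from $(R,I)$ by Proposition~\ref{aus}. Then $\Delta^K=0$ and $\Delta^{\THH}\neq0$. By Lemma~\ref{fibre} the localisation is not $\HH$--exact, and by Theorem~\ref{main} its extension to $A[t]$ is not $K$--exact.
\end{proof}

\end{document}
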